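\documentclass{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[english]{babel}
\usepackage{enumerate}

\def\td{tree-decom\-po\-si\-tion}
\newcommand{\sub}{\subseteq}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{question}{Problem}

\title{Decomposing minor-free graphs into local parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hamann and Wei{\ss}auer showed that a graph of small tree-width decomposes into parts of small diameter if short cycles generate its cycle space. We study how small the parts can be if we assume only that the graph has no $K_t$ minor, and ask for few colours in place of a tree. For all $m\geq 3$ and $r>0$ we find an $m$-coloured partition into sets of diameter $O(m^2t^{O(1/m)}r)$ in which sets of equal colour are more than~$r$ apart. The exponent has the right order of magnitude. We also obtain sparse covers whose overlap and stretch are both $2^{O(\log^*t)}\log t$. In earlier constructions at least one of the two was polynomial in~$t$ or larger.
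\end{abstract}

\section{Introduction}\label{intro}

A decomposition of a graph is easiest to interpret when each of its parts describes one place in the graph, and when only few parts meet at any place. A \td\ of small width need not do this, since the vertices of a part may be far from each other.

Diestel and M\"uller~\cite{DM} therefore studied \td s with connected parts. Sharpening their result, Hamann and Wei{\ss}auer~\cite{HW} proved that a graph of tree-width~$k$ whose cycle space is non-trivial and generated by cycles of length at most~$\ell$ has such a decomposition of width at most $k(\ell-2)$. Long cycles show that some assumption of this kind is needed for the parts to have small diameter. In order to dispense with it, we give up the tree and require only that few parts come close to each other.

Let us call a graph~$G$ \emph{$(m,b)$-decomposable} if, for every assignment of positive lengths to its edges and every $r>0$, its vertex set has a partition into sets of diameter at most~$br$ that can be coloured with at most~$m$ colours so that any two sets of the same colour have distance greater than~$r$. Distances and diameters are measured in~$G$. We want to know how small $m$ and~$b$ can be when $G$ has small tree-width or, more generally, no $K_t$ minor.

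This question has been approached from two sides. For $m$ as small as possible, it asks for the Assouad--Nagata dimension. Building on the work of Bonamy et al.~\cite{BBEGLPS} on asymptotic dimension, Liu and Distel independently proved the following.

\begin{theorem}[\cite{Distel,Liu}]\label{known}
There is a function~$f$ such that every graph without a $K_t$ minor is $(3,f(t))$-decomposable.
\end{theorem}

For small~$b$, it is a question about sparse covers. Klein, Plotkin and Rao~\cite{KPR} gave a construction that yields $b$ polynomial and $m$ exponential in~$t$. Filtser~\cite{Filtser} found sparse covers in which both parameters are polynomial, and Conroy and Filtser~\cite{CF} achieved constant stretch with polynomial overlap; see~\cite{FFIKLMZ} for bounded tree-width.

In terms of the number~$n$ of vertices, much more is true. By work of Awerbuch and Peleg~\cite{AP} and of Linial and Saks~\cite{LS}, either parameter can be a constant while the other is a small power of~$n$, and both can be $O(\log n)$ at once. As far as we know, no bound in terms of~$t$ was available in which both parameters are below every fixed power of~$t$, even for graphs of tree-width less than~$t$. Our main result is that a graph without a $K_t$ minor can be decomposed almost as well as a graph on $t^{O(1)}$ vertices:

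\begin{theorem}\label{main}
There is a constant~$C$ such that, for every $t\geq 2$, every graph without a $K_t$ minor is
\begin{enumerate}[\rm (i)]
\item $(m,\,Cm^2t^{C/m})$-decomposable for every integer $m\geq 3$;
\item $(Cs^2t^{C/s},\,Cs)$-decomposable for every integer $s\geq 1$;
\item $(\eta\log t,\,\eta\log t)$-decomposable, where $\eta=2^{C\log^*t}$.
\end{enumerate}
For graphs of tree-width less than~$t$, the same bounds hold, and {\rm (i)} also holds for $m=2$.
\end{theorem}

(Logarithms are to base~$2$, and $\log^*t$ is the number of times that $\log$ has to be applied to~$t$ to reach a value of at most~$1$.) In particular, the function in Theorem~\ref{known} can be taken to be a polynomial. Theorem~\ref{main} is proved in Sections~\ref{defs}--\ref{minors}. The proof for bounded tree-width is elementary, and the passage to excluded minors uses the polynomial structure theorem of Gorsky, Seweryn and Wiederrecht~\cite{GSW}. The examples in Section~\ref{examples} show that the exponents in (i) and~(ii) are best possible up to the value of~$C$, and that one of the two parameters is always $\Omega(\log t/\log\log t)$.

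Suppose that $G$ is $(m,b)$-decomposable. Take a partition for the scale~$2r$ and replace each of its sets by its $r$-neighbourhood. The resulting sets have diameter at most $(2b+2)r$, every ball of radius~$r$ is contained in one of them, and no vertex lies in more than~$m$ of them. Such a family is a \emph{sparse cover} of \emph{stretch} $2b+2$ and \emph{overlap}~$m$.

\begin{corollary}\label{covers}
Every edge-weighted graph without a $K_t$ minor has, at every scale, a sparse cover whose stretch and overlap are both $2^{O(\log^*t)}\log t$.
\end{corollary}

Hamann and Wei{\ss}auer also observed that a long geodesic cycle that is a sum of short cycles forces large tree-width. Such a cycle behaves like the boundary of a large disc. From dimension three on, Theorem~\ref{main} forces complete minors, with an exponent that grows linearly in the dimension:

\begin{corollary}\label{cube}
Let $m\geq 3$ and let $G$ be the graph of a triangulation of the $m$-dimensional cube in which opposite facets have distance at least~$L$. If $G$ has no $K_t$ minor, then $t\geq (L/(Cm^2))^{m/C}$.
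\end{corollary}

\section{Definitions and notation}\label{defs}

All graphs are finite. We write \td s as $(T,(V_x)_{x\in T})$ and always take~$T$ to be rooted. For nodes $x,y$ we write $x\leq y$ if $x$ lies on the path from the root to~$y$. In this case $[x,y]$ denotes the $x$--$y$ path, and we call it \emph{vertical}. The \emph{top} of a subtree is its smallest node. The \emph{adhesion sets} are the sets $V_x\cap V_y$ with $xy\in E(T)$. The \emph{torso} at~$x$ arises from the graph induced on~$V_x$ by making $V_x\cap V_y$ complete for every neighbour~$y$ of~$x$. Recall that the nodes whose parts meet a given connected set form a subtree, and that every clique is contained in a part.

We shall work with graphs~$\Gamma$ whose vertex set carries a metric~$d$. This metric may take the value~$\infty$ and need not be the graph metric of~$\Gamma$. Diameters always refer to~$d$, and the \emph{length} of an edge~$uv$ of~$\Gamma$ is $d(u,v)$. The \emph{diameter of a colouring} of~$V(\Gamma)$ is the largest diameter of a monochromatic component of~$\Gamma$.

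A set is \emph{$(K,\delta)$-small} if it is a union of at most~$K$ sets of diameter at most~$\delta$. We call~$\Gamma$ \emph{$(K,\delta)$-thin} if all its edges have length at most~$\delta$ and it has a \td\ into $(K,\delta)$-small parts. This property passes to induced subgraphs.

Now let $G$ be a graph with positive edge lengths and let $d$ be its shortest-path metric. We write $B(X,r)$ for the set of vertices at distance at most~$r$ from~$X$. Let $\hat G$ be the graph on~$V(G)$ in which distinct vertices $u,v$ are adjacent if $d(u,v)\leq 1$. Since lengths can be rescaled, $G$ is $(m,b)$-decomposable as soon as, for every choice of lengths, $\hat G$ has an $m$-colouring of diameter at most~$b$.

\begin{lemma}\label{thicken}
Let $X\sub V(G)$. If $G[B(X,1)]$ has a \td\ into $(K,\delta)$-small parts, then $\hat G[X]$ is $(K,\delta+2)$-thin.
\end{lemma}

\begin{proof}
Replace each part~$V_x$ by $X\cap B(V_x,1)$. A vertex $v\in X$ now occurs at those nodes whose old parts meet the connected set $B(v,1)$, and these form a subtree. If $uv$ is an edge of~$\hat G[X]$, then both its ends occur at every node whose old part contains~$u$.
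\end{proof}

We need the following form of the classical bounds in terms of the number of vertices. Its proof is Papasoglu's argument~\cite{Papasoglu}, in the discrete version of Avvakumov and Karasev~\cite{AK}.

\begin{lemma}\label{finite}
Suppose that $V(\Gamma)$ is $(K,D)$-small and that all edges of\/~$\Gamma$ have length at most~$1$. If $a,b$ are positive integers with $\binom{a+b}{a}>K$, then $\Gamma$ has an $a$-colouring of diameter at most $(2b+1)(D+1)$.
\end{lemma}

\begin{proof}
Partition $V(\Gamma)$ into at most~$K$ sets of diameter at most~$D$, and obtain a graph~$F$ by identifying each set to a single vertex. Denote the balls and spheres in the graph metric of~$F$ by $B_F(x,r)$ and $S_F(x,r)$. Call $Y\sub V(F)$ \emph{good} if every component of~$F[Y]$ lies in some $B_F(x,b)$. It suffices to cover $V(F)$ by~$a$ good sets. This is possible by the following claim, which we prove by induction on $a\geq 0$.

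If $Y\sub V(F)$ is not a union of~$a$ good sets, then there is an $x\in V(F)$ with
\[
|Y\cap B_F(x,r)|\geq\binom{r+a}{a}\qquad\text{for } r=0,\dots,b.
\]
For $a=0$ any $x\in Y$ will do. For $a>0$, choose $Z\sub Y$ of minimum size such that $Y\setminus Z$ is good. Then $Z$ is not a union of $a-1$ good sets; let $x$ be the vertex that the induction hypothesis provides for~$Z$. For $r\leq b$ put
\[
Z':=(Z\setminus B_F(x,r))\cup(Y\cap S_F(x,r)).
\]
Every component of $F[Y\setminus Z']$ lies in $B_F(x,r)$ or in a component of $F[Y\setminus Z]$. So $Y\setminus Z'$ is good, and the minimality of~$Z$ gives
\[
|Y\cap S_F(x,r)|\geq|Z\cap B_F(x,r)|\geq\binom{r+a-1}{a-1}.
\]
Summing over the radii proves the claim.
\end{proof}

Our plan is to colour a thin graph with few colours so that every monochromatic component stays close to a single part of the \td. Lemma~\ref{finite} can then be applied to each component.

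\section{Ladders}\label{ladders}

In the construction, every vertex will have to choose a number from an interval of its own, in such a way that neighbours largely agree. We treat this problem first.

A \emph{ladder} of \emph{length}~$h$ on a graph~$\Gamma$ is a sequence $g_0,\dots,g_h$ of integer-valued functions on~$V(\Gamma)$ such that $g_i(u)\leq g_{i+1}(v)$ whenever $i<h$ and $u,v$ are equal or adjacent. We call a pair $(c,h)$ \emph{$N$-admissible} if the following holds for every graph~$\Gamma$ and every ladder of length~$h$ on~$\Gamma$ with values in $\{0,\dots,N\}$. There are an integer-valued function~$g$ with $g_0\leq g\leq g_h$ and a $c$-colouring of~$V(\Gamma)$ such that $g$ is constant on every monochromatic component.

The recursion in the next lemma is modelled on the algorithm of Beimel, Nissim and Stemmer~\cite{BNS} for what is now called the interior point problem in differential privacy. It also resembles the colour reduction of Cole and Vishkin~\cite{CV}. Put $\lambda(N):=\lfloor\log(N+1)\rfloor$.

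\begin{lemma}\label{ladder}
The pairs $(N+1,0)$ and $(2,N)$ are $N$-admissible. If $(c,h)$ is $\lambda(N)$-admissible, then $(4c,2h+2)$ is $N$-admissible.
\end{lemma}

\begin{proof}
For the first pair, use $g_0$ both as~$g$ and as the colouring.

For the second, let $g(v)$ be the largest $j\in\{0,\dots,N\}$ with $g_{N-j}(v)\geq j$. Then $g_0\leq g\leq g_N$. If $uv$ is an edge and $g(u)=j\geq 1$, then $g_{N-j+1}(v)\geq g_{N-j}(u)\geq j$, and so $g(v)\geq j-1$. Hence $g$ changes by at most~$1$ along an edge, and we colour by its parity.

Now let $n:=h+1$ and let $g_0,\dots,g_{2n}$ be a ladder with values in $\{0,\dots,N\}$. For $0\leq i\leq n$ put
\[
I_i(v):=\{g_{n-i}(v),\dots,g_{n+i}(v)\}.
\]
Then $I_i(u)\sub I_{i+1}(v)$ if $u,v$ are equal or adjacent. So the functions $\lfloor\log|I_i|\rfloor$ for $i=1,\dots,n$ form a ladder of length~$h$ with values in $\{0,\dots,\lambda(N)\}$. By assumption there are a $c$-colouring and a function~$e$, constant on its monochromatic components, such that
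\[
|I_1(v)|<2\cdot 2^{e(v)}\quad\text{and}\quad|I_n(v)|\geq 2^{e(v)}
\]
for all~$v$. By the second inequality, $I_n(v)$ contains a multiple $g(v)$ of~$2^{e(v)}$ with $|g(v)-g_n(v)|<2^{e(v)}$. Refine the colouring by the residue of $g(v)/2^{e(v)}$ modulo~$4$.

Let $uv$ be a monochromatic edge. Then $e(u)=e(v)$. As $g_n(u)$ and $g_n(v)$ both lie in $I_1(v)$, the first inequality gives $|g(u)-g(v)|<4\cdot 2^{e(v)}$. Since the residues agree, $g(u)=g(v)$.
\end{proof}

Let $N_j$ be the result of applying~$\lambda$ to~$N$ exactly $j$ times. By Lemma~\ref{ladder}, both of the pairs
\begin{equation}\label{pairs}
\bigl(4^j(N_j+1),\ 2^{j+1}-2\bigr)\quad\text{and}\quad\bigl(2\cdot 4^j,\ 2^j(N_j+2)-2\bigr)\tag{$*$}
\end{equation}
are $N$-admissible for every $j\geq 0$. Note that $N_j\leq 1$ for some $j=O(\log^*N)$ when $N\geq 2$.

\section{The construction}\label{construction}

We would like every vertex to choose a nearby part of the \td, with few different choices in any neighbourhood. A single set of marked nodes cannot serve all vertices. Some vertices are close to the parts along a very long path of the tree and need the marks to be rare, while others need them to be frequent. We shall see that $K$ systems of marks are enough, whatever the size of the tree, and that the systems suitable for a given vertex include an interval described by a ladder.

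\begin{proposition}\label{near part}
Let $\Gamma$ be $(K,1)$-thin, witnessed by $(T,(V_x)_{x\in T})$, and let $(c,h)$ be $K$-admissible. Then $V(\Gamma)$ has a $3c$-colouring in which every monochromatic component lies within distance $6h+7$ of a single part.
\end{proposition}

Let $n:=h+1$. For a vertex~$v$ and an integer $i\geq 0$, consider the subforest of~$T$ induced by the nodes~$x$ with $d(v,V_x)\leq i$. Let $T_i(v)$ be its component that contains the nodes~$x$ with $v\in V_x$, and let $f_i(v)$ be the top of~$T_i(v)$. If $u,v$ are equal or adjacent, then they lie in a common part and $d(u,v)\leq 1$. Hence $T_i(u)\sub T_{i+1}(v)$, and so $f_{i+1}(v)\leq f_i(u)$. The vertical paths
\[
W_i(v):=[f_{n+i}(v),f_{n-i}(v)]\qquad(0\leq i\leq n)
\]
therefore satisfy
\begin{equation}\label{nested}
W_i(u)\sub W_{i+1}(v)\quad\text{if $i<n$ and $u,v$ are equal or adjacent.}\tag{$\dagger$}
\end{equation}
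The vertex~$v$ will choose a node on the longer path $Q(v):=[f_{6n+1}(v),f_0(v)]$. All parts along~$Q(v)$ have distance at most $6n+1=6h+7$ from~$v$.

We say that a vertex \emph{follows} a vertical path~$P$ if it has distance at most~$2n$ from~$V_x$ for every $x\in P$. Let $\varphi(P)$ be the maximum size of a set of vertices that follow~$P$ and have pairwise distance greater than $4n+1$. No two vertices of such a set are within distance~$2n$ of the same set of diameter at most~$1$, so $\varphi(P)\leq K$. Clearly $P\sub P'$ implies $\varphi(P)\geq\varphi(P')$.

For each $q\in\{0,\dots,K\}$ we define the \emph{$q$-marks} of~$T$, starting at the root. The root is a $q$-mark. Any other node~$x$ is a $q$-mark if and only if $\varphi([y,x])<q$, where $y$ is the largest $q$-mark with $y<x$.

\begin{lemma}\label{marks}
Let $v$ be a vertex with $\varphi(W_n(v))\leq q\leq\varphi(W_1(v))$. Then $W_1(v)$ contains at most one $q$-mark and $Q(v)$ contains at least one.
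\end{lemma}

\begin{proof}
Two consecutive $q$-marks $y<x$ on $W_1(v)$ would satisfy $\varphi([y,x])\geq\varphi(W_1(v))\geq q$, contrary to the definition.

For the second assertion we may assume that $f_{6n+1}(v)$ is not the root. Let $z$ be its parent, so that $d(v,V_z)>6n+1$, and let $P:=[z,f_0(v)]$. Every vertex that follows~$P$ also follows~$W_n(v)$, and it has distance greater than $4n+1$ from~$v$ because it is within distance~$2n$ of~$V_z$. Moreover, $v$ itself follows~$W_n(v)$, since $W_n(v)\sub T_{2n}(v)$. Thus
\[
\varphi(P)<\varphi(W_n(v))\leq q.
\]
If $Q(v)$ contained no $q$-mark, then the largest $q$-mark $y<f_0(v)$ would satisfy $y\leq z$. But then $\varphi([y,f_0(v)])\leq\varphi(P)<q$, which makes $f_0(v)$ a $q$-mark on~$Q(v)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{near part}]
By~(\ref{nested}), the functions $g_i(v):=\varphi(W_{n-i}(v))$ for $i=0,\dots,h$ form a ladder with values in $\{0,\dots,K\}$. So there are a $c$-colouring and a function~$q$, constant on its monochromatic components, such that
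\[
\varphi(W_n(v))\leq q(v)\leq\varphi(W_1(v))
\]
for all~$v$.

Given a vertex~$v$, number the $q(v)$-marks on the path from the root to~$f_0(v)$ in increasing order. Let $\rho(v)$ be the number given to the last of them that is $\leq f_n(v)$. The path~$Q(v)$ contains~$f_n(v)$ and, by Lemma~\ref{marks}, a $q(v)$-mark. Hence it contains the mark numbered $\rho(v)$ or the one numbered $\rho(v)+1$. Let $\tau(v)$ be such a mark, and refine the colouring by the residue of its number modulo~$3$.

Let $uv$ be a monochromatic edge. Then $q(u)=q(v)$. As $u$ and~$v$ lie in a common part, $Q(u)$ and~$Q(v)$ lie on a common path starting at the root, so the two numberings agree. Both $f_n(u)$ and~$f_n(v)$ lie on~$W_1(v)$, and so Lemma~\ref{marks} gives $|\rho(u)-\rho(v)|\leq 1$. The numbers of $\tau(u)$ and~$\tau(v)$ thus differ by at most~$2$. Being congruent modulo~$3$, they are equal, and $\tau(u)=\tau(v)$. So $\tau$ is constant on every monochromatic component, and $d(v,V_{\tau(v)})\leq 6h+7$ for all~$v$.
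\end{proof}

\begin{corollary}\label{many}
Let $\Gamma$ be $(K,\delta)$-thin with $\delta>0$, let $(c,h)$ be $K$-admissible and let $a,b$ be positive integers with $\binom{a+b}{a}>K$. Then $\Gamma$ has a $3ca$-colouring of diameter at most $(2b+1)(12h+16)\delta$.
\end{corollary}

\begin{proof}
Rescale so that $\delta=1$. The monochromatic components in Proposition~\ref{near part} are $(K,12h+15)$-small. Apply Lemma~\ref{finite} to each of them and give every vertex the pair of its two colours.
\end{proof}

\section{Two colours and three colours}\label{few}

Corollary~\ref{many} wastes a constant factor in the number of colours. To reach the smallest possible numbers we use a different construction.

\begin{proposition}\label{two}
Every $(K,\delta)$-thin graph with $\delta>0$ has a $2$-colouring of diameter at most $14K^2\delta$.
\end{proposition}

\begin{proof}
Assume that $\delta=1$ and let $(T,(V_x)_{x\in T})$ have $(K,1)$-small parts. Starting at the root, we define for every node~$x$ a list~$\cL_x$ of \emph{labels} and a function $p_x\colon V_x\to[0,|\cL_x|)$ that is $1$-Lipschitz with respect to~$d$. The list has even length, and its positions are numbered from~$0$. The label of a vertex $v\in V_x$ is the entry of~$\cL_x$ at position $\lfloor p_x(v)\rfloor$.

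Let $y$ be the parent of~$x$ and $A:=V_x\cap V_y$. Begin with $\cL_y$ and the restriction of~$p_y$ to~$A$; for the root, begin with the empty list and $A=\emptyset$. For every interval $[2i,2i+2)$ that contains no value of this function, delete the two labels at positions $2i$ and $2i+1$, and close the gap by lowering all later positions and values by~$2$. This preserves the order of the values and does not increase their differences. So the resulting function~$p'$ on~$A$ is $1$-Lipschitz. The values on a set of diameter at most~$1$ meet at most two of the intervals, so the remaining list has length $s\leq 4K$. Obtain $\cL_x$ by appending two new labels, which we say are \emph{born at~$x$}, and put
\[
p_x(v):=\min\Bigl\{s,\ \min_{u\in A}\bigl(p'(u)+d(u,v)\bigr)\Bigr\}\qquad(v\in V_x).
\]
This is a $1$-Lipschitz extension of~$p'$.

The label of~$v$, the parity of $\lfloor p_x(v)\rfloor$ and the fractional part of $p_x(v)$ are the same at all nodes~$x$ with $v\in V_x$. We colour~$v$ by this parity. The ends of an edge lie in a common part, where their values differ by at most~$1$. Hence all vertices of a monochromatic component have the same label. Let $z$ be the node at which this label was born.

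Consider the vertices~$v$ that lie in a part~$V_x$ with $x\geq z$ and whose label belongs to~$\cL_z$. Let $\pi(v)$ be the position of that label in~$\cL_z$ plus the fractional part of~$p_x(v)$. We show that $d(v,V_z)\leq\pi(v)$, by induction on the distance from~$z$ to the smallest such~$x$. This is trivial for $x=z$. If $x>z$, then the label of~$v$ was not born at~$x$, so $p_x(v)=p_x(u)+d(u,v)$ for some~$u$ that also lies in the part at the parent of~$x$. The labels of~$\cL_z$ that survive in~$\cL_x$ form an initial segment of~$\cL_x$, so the label of~$u$ is one of them. As deletions do not increase differences,
\[
\pi(v)-\pi(u)\geq p_x(v)-p_x(u)=d(u,v).
\]
The induction hypothesis for~$u$ now gives $d(v,V_z)\leq\pi(v)$.

Since $\pi<4K+2$, our monochromatic component is $(K,8K+5)$-small. It is connected by edges of length at most~$1$, so its diameter is at most $K(8K+6)\leq 14K^2$.
\end{proof}

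Two such colourings can be combined at the cost of one further colour. The idea of using very different scales for them is familiar from the theory of asymptotic dimension; see~\cite{BBEGLPS}. We write $N[X]$ for the set of vertices that lie in~$X$ or have a neighbour in~$X$.

\begin{lemma}\label{three}
Let $\Gamma$ be a graph whose edges have length at most~$\delta$, where $\delta>0$, and let $\{X,Y\}$ be a partition of~$V(\Gamma)$. If\/ $\Gamma[X]$ and $\Gamma[N[Y]]$ are $(K,\delta)$-thin, then $\Gamma$ has a $3$-colouring of diameter $O(K^4\delta)$.
\end{lemma}

\begin{proof}
Put $X':=X\cap N[Y]$ and $Y':=Y\cap N[X]$. By Proposition~\ref{two}, $\Gamma[X]$ has a colouring of diameter at most $D:=14K^2\delta$ with classes $X_1,X_2$. Let $\cC$ be the set of components of $\Gamma[X_1\cap X']$. Obtain $\Gamma'$ from~$\Gamma[Y]$ by making, for each $H\in\cC$, the set of neighbours of~$H$ in~$Y$ complete.

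Take a \td\ of $\Gamma[N[Y]]$ into $(K,\delta)$-small parts. For each $H\in\cC$, add the neighbours of~$H$ in~$Y$ to all parts that meet~$H$, and finally delete~$X'$. Since each~$H$ is connected, this is a \td\ of~$\Gamma'$. Every vertex added to a part has distance at most $D+\delta$ from the original part, and every new edge has length at most $D+2\delta$. So $\Gamma'$ is $(K,2D+3\delta)$-thin. By Proposition~\ref{two} it has a colouring of diameter $D'=O(K^4\delta)$ with classes $Y_1,Y_2$.

Our three colour classes are
\[
(X_1\setminus X')\cup Y_2,\qquad X_2\cup(Y_1\setminus Y'),\qquad(X_1\cap X')\cup(Y_1\cap Y').
\]
The first two span no $X$--$Y$ edge, so their components have diameter at most $\max\{D,D'\}$. A component of the third class that avoids~$Y$ belongs to~$\cC$. If it meets~$Y$, then its vertices in~$Y$ lie in one component of~$\Gamma'[Y_1]$, and each of its other vertices has distance at most $D+\delta$ from them.
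\end{proof}

\section{Excluded minors}\label{minors}

DeVos et al.~\cite{DeVos} proved that a graph with an excluded minor can be partitioned into two graphs of bounded tree-width. The aim of this section is a metric version of their theorem with polynomial bounds. The proof follows their use of layerings.

A graph~$J$ is \emph{$p$-nearly embeddable} if $J=J_0\cup J_1\cup\dots\cup J_s$ with $s\leq p$, where:
\begin{enumerate}[(E1)]
\item $J_0$ is embedded in a surface of Euler genus at most~$p$, avoiding the interiors of~$s$ disjoint closed discs;
\item the graphs $J_1,\dots,J_s$, called \emph{vortices}, are pairwise disjoint;
\item for $i\geq 1$, the common vertices of $J_0$ and~$J_i$ are the vertices $x_1,\dots,x_n$ on the boundary of the $i$th disc, in this cyclic order, and $J_i$ has a path-decomposition $(U_1,\dots,U_n)$ with $x_j\in U_j$ and $|U_j|\leq p$ for all~$j$.
\end{enumerate}
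We use the structure theorem of Robertson and Seymour in the following quantitative form.

\begin{theorem}[Gorsky, Seweryn and Wiederrecht~\cite{GSW}]\label{structure}
For every $t\geq 2$ there is an integer $p\leq t^{O(1)}$ such that every graph without a $K_t$ minor has a \td\ with adhesion sets of size at most~$p$ in which every torso becomes $p$-nearly embeddable after deleting a set of at most~$p$ vertices, its \emph{apices}.
\end{theorem}

We also need that a connected graph of Euler genus~$\gamma$ and radius~$r$ has tree-width $O((\gamma+1)r)$; see Eppstein~\cite{Eppstein} and Dujmovi\'c, Morin and Wood~\cite{DMW}.

\begin{lemma}\label{slabs}
Let $J$ be $p$-nearly embeddable, where $p\geq 1$, and let $d$ be any metric on~$V(J)$. Then there is a function $g\colon V(J)\to[0,\infty)$ such that
\begin{enumerate}[\rm (a)]
\item $|g(u)-g(v)|\leq\min\{d(u,v),1\}$ for every edge $uv$ of~$J$;
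\item for every integer~$a$, the subgraph of~$J$ induced by $g^{-1}([a,a+18))$ has a \td\ into $(O(p^3),2)$-small parts.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a \emph{source} in every component of~$J$ that contains no vertex of a vortex. Let $S$ consist of the sources and all vertices of the vortices. Give each edge~$uv$ the weight $\min\{d(u,v),1\}$, and let $g$ be the weighted distance from~$S$ in~$J$. Then (a) holds.

Let $F$ be a spanning forest of shortest paths from~$S$, each component of which is rooted at its only vertex in~$S$. All edges of~$F$ belong to~$J_0$. Call $\lfloor g(v)\rfloor$ the \emph{level} of~$v$. Delete from~$F$ all edges between different levels, and call the remaining components \emph{cells}. The path from a vertex to the top of its cell has weight less than~$1$, so the weights of its edges agree with~$d$. Hence cells have diameter at most~$2$. Every cell of level~$0$ contains exactly one vertex of~$S$, and every other cell is joined by an edge of~$F$ to a cell of the previous level.

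Extend~$J_0$ inside each disc by the path $x_1\ldots x_n$ and a new vertex, a \emph{hub}, adjacent to $x_1,\dots,x_n$. The resulting graph has Euler genus at most~$p$, and each of its components contains at most~$p$ hubs and sources in total. For~(b) we may assume that $a+18>0$. Contract the cells of this graph and delete those of level at least $a+18$. If $a>0$, also contract every cell of level less than~$a$ into a hub or a source, along~$F$ and the edges at the hubs. In the minor~$M$ thus obtained, every vertex has graph distance at most~$18$ from a hub or a source. So the components of~$M$ have radius $O(p)$, and $M$ has a \td\ of width $O(p^2)$.

If $a>0$, the subgraph in~(b) avoids the vortices, and contracting its cells yields a subgraph of~$M$. If $a\leq 0$, we have to account for the vortices. For every vortex and every~$j$, add the cells of all vertices of~$U_j$ to each part that contains the cell of~$x_j$. For a vertex~$v$ of the vortex, the vertices~$x_j$ with $v\in U_j$ form a path, which includes~$v$ if $v\in V(J_0)$. So the nodes at which the cell of~$v$ occurs form a subtree, and the edges of the vortices are now covered as well. In either case we obtain~(b) by keeping only the cells of levels $a,\dots,a+17$ and replacing them by their vertex sets.
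\end{proof}

\begin{proposition}\label{partition}
For every $t\geq 2$ there is a $K\leq t^{O(1)}$ with the following property. If $G$ has positive edge lengths and no $K_t$ minor, then $V(G)$ is the disjoint union of sets $X_0,X_1$ such that $\hat G[B(X_i,1)]$ is $(K,10)$-thin for $i=0,1$.
\end{proposition}

\begin{proof}
Let $(T,(V_x)_{x\in T})$ and~$p\geq 1$ be as in Theorem~\ref{structure}. For a node~$x$, let $J^x$ be the torso at~$x$ without its apices. Let $g_x$ be the function that Lemma~\ref{slabs} provides for~$J^x$ and the metric~$d$ of~$G$. Let $Z_x$ consist of the apices at~$x$ and, unless $x$ is the root, the adhesion set between~$x$ and its parent. Then $|Z_x|\leq 2p$.

Given $v\in V(G)$, let $y$ be the top of the subtree of nodes whose parts meet $B(v,2)$, and pick $v^*\in V_y\cap B(v,2)$. If $v^*$ is an apex at~$y$, put~$v$ into~$X_0$. Otherwise put~$v$ into~$X_i$, where $i\equiv\lfloor g_y(v^*)/10\rfloor\pmod 2$.

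Fix~$i$ and let $U:=B(X_i,2)$. Let $Y_x$ be the set of vertices $w\in V(J^x)$ with $g_x(w)\in[10j-4,10j+14)$ for some integer $j\equiv i\pmod 2$. We claim that
\[
U\cap V_x\sub Y_x\cup B(Z_x,4)
\]
for every node~$x$. Let $w\in V_x\cap B(v,2)$ with $v\in X_i$, and let $y$ and~$v^*$ be as above, so that $y\leq x$. There is a $w$--$v^*$ path~$P$ in~$G$ of length at most~$4$, and we may assume that it avoids~$Z_x$. Then $y=x$, since otherwise $Z_x$ separates $V_x$ from~$V_y$. Any two vertices of~$V_x$ that are consecutive among those on~$P$ are adjacent in~$G$ or lie in a common adhesion set. So they are adjacent in~$J^x$, and Lemma~\ref{slabs}\,(a) gives $|g_x(w)-g_x(v^*)|\leq 4$. Thus $w\in Y_x$, as claimed.

By Lemma~\ref{slabs}\,(a), no edge of~$J^x$ joins vertices of~$Y_x$ that belong to different values of~$j$. By~(b), the graph $J^x[Y_x]$ therefore has a \td\ into $(O(p^3),2)$-small parts. Add $V_x\cap B(Z_x,4)$ to every part and then delete all vertices outside~$U$. By the claim, this yields a \td\ of the subgraph of the torso induced by $U\cap V_x$, and its parts are $(K,8)$-small for some $K=O(p^3)$.

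For every edge $xy$ of~$T$, the set $U\cap V_x\cap V_y$ is a clique in both torsos, so it lies in a part of each of the two decompositions. Joining the corresponding nodes for all edges of~$T$ gives a \td\ of~$G[U]$ into $(K,8)$-small parts. Lemma~\ref{thicken}, applied with $X=B(X_i,1)$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix positive edge lengths. Suppose first that $G$ has no $K_t$ minor, and let $K\geq 2$ and $X_0,X_1$ be as in Proposition~\ref{partition}. Apply Corollary~\ref{many} to $\hat G[X_0]$ and $\hat G[X_1]$ with disjoint sets of colours. Whenever $(c,h)$ is $K$-admissible and $\binom{a+b}{a}>K$, this gives a colouring of~$\hat G$ with $6ca$ colours and diameter $O(b(h+1))$. We take $(c,h)$ from~(\ref{pairs}) with $N=K$. We shall use that $\binom{a+b}{a}>(b/a)^a$ and that $\log K=O(aK^{1/a})$, uniformly in $a\geq 1$.

(i) If $3\leq m<48$, then Lemma~\ref{three} gives a $3$-colouring of diameter $O(K^4)$, which suffices. If $m\geq 48$, take $(c,h)=(8,2\lambda(K)+2)$, $a=\lfloor m/48\rfloor$ and $b=\lceil aK^{1/a}\rceil$. We use at most~$m$ colours, and the diameter is $O(a^2K^{2/a})$.

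(ii) Take $(c,h)=(4\lambda(K)+4,2)$, $b=s$ and $a=\lceil sK^{1/s}\rceil$. We use $O(s^2K^{2/s})$ colours, and the diameter is~$O(s)$.

(iii) Take $a=b=\lceil\log K\rceil+1$, so that $\binom{a+b}{a}\geq 2^a>K$, and either pair in~(\ref{pairs}) for the least~$j$ with $N_j\leq 1$. Then $c$ and~$h$ are $2^{O(\log^*K)}$.

As $K\leq t^{O(1)}$, these are the asserted bounds. If $G$ has tree-width less than~$t$, then $\hat G$ is $(t,2)$-thin by Lemma~\ref{thicken}. So the same choices work with $K=t$ and without a partition, and Proposition~\ref{two} covers $2\leq m<48$ in~(i).
\end{proof}

\section{Graphs that need large parts}\label{examples}

Graphs with fewer than~$t$ vertices have no $K_t$ minor and have tree-width less than~$t$. So lower bounds of the kind given by Linial and Saks~\cite{LS} apply to our problem. We recall two. Suppose that all graphs with fewer than~$t$ vertices are $(m,b)$-decomposable, where $m$ and~$b$ are positive integers. We give all edges length~$1$ and take $r=1$.

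First consider the graph on $\{0,\dots,b+1\}^m$ in which two vertices are adjacent if they differ by at most~$1$ in each coordinate. By the $m$-dimensional Hex theorem~\cite{Gale}, every $m$-colouring has a monochromatic component that joins two opposite facets, and so has diameter greater than~$b$. Hence
\[
(b+2)^m\geq t.
\]
This shows that the exponent in Theorem~\ref{main}\,(i) has the right order and that $\max\{m,b\}=\Omega(\log t/\log\log t)$. For $m=2$ the Hex theorem applies to planar triangulated grids, so three colours are necessary in~(i).

Next, by the probabilistic construction of Erd\H{o}s~\cite{Erdos}, there is a graph with $(2m)^{O(b)}$ vertices, girth greater than $2b+1$ and chromatic number greater than~$2m$. In this graph every set of diameter at most~$b$ induces a forest, so it is not $(m,b)$-decomposable. Hence $2m\geq t^{\Omega(1/b)}$, and the exponent in Theorem~\ref{main}\,(ii) has the right order too.

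The first argument works for arbitrary triangulations, which gives the remaining statement of the introduction.

\begin{proof}[Proof of Corollary~\ref{cube}]
By Theorem~\ref{main}\,(i), $G$ has an $m$-colouring of diameter at most $Cm^2t^{C/m}$. For each monochromatic component, take the union of the closed stars of its vertices in the barycentric subdivision. These closed sets cover the cube, and those of the same colour are disjoint. So no point lies in more than~$m$ of them. By Lebesgue's covering theorem, one of them meets two opposite facets. The corresponding component has a vertex in each of these facets, so $L\leq Cm^2t^{C/m}$.
\end{proof}

\section{Concluding remarks and open problems}\label{remarks}

Theorem~\ref{main}\,(iii) falls short of the bound for graphs on~$t$ vertices by the factor~$\eta$. This loss can be moved to either side: for any fixed~$j$, the pairs in~(\ref{pairs}) make one of the two parameters $O(\log t)$ and the other $O(\log t)$ times the $j$-fold iterated logarithm of~$t$. We have not been able to remove it.

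\begin{question}
Is every graph without a $K_t$ minor $(O(\log t),O(\log t))$-decomposable?
\end{question}

We made no attempt to optimise the constant~$C$. For tree-width there is a natural candidate for the exact exponent, since the grid in Section~\ref{examples} has tree-width $O_m(b^{m-1})$.

\begin{question}
Is every graph of tree-width~$k$ $(m,O_m(k^{1/(m-1)}))$-decomposable for every $m\geq 2$?
\end{question}

For $m=2$ this asks for a bound that is linear in the tree-width, like that of Hamann and Wei{\ss}auer, whereas Proposition~\ref{two} gives a quadratic one.

Finally, our sets have small diameter in~$G$ but need not be connected. It would be interesting to know whether the sets in Corollary~\ref{covers} can be chosen to induce connected subgraphs of small diameter, with stretch and overlap still polylogarithmic in~$t$.

\end{document}
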